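\documentclass[12pt]{amsart}
\usepackage{amssymb,a4}
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}
\newtheorem{rem}[them]{Remark}
\newtheorem{ex}[them]{Example}
\newtheorem{question}[them]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}_{\ell}}
\newcommand{\QQ}{\mathcal{Q}_{\ell}}
\newcommand{\sg}{\mathrel{\sigma}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Left Ehresmann semigroups with a pre-basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomes, Gould and Wang proved that the left Ehresmann monoids with a proper basis are, up to isomorphism, certain subsemigroups $\QQ(T,X,Y)$ of the monoids $\PP(T,X)$. We determine the structure of every left Ehresmann semigroup with a pre-basis. This dispenses with the identity element, with properness, and with two of the five axioms for a basis. We show that a pre-basis is unique when it exists, and that the semigroups possessing one are classified by the ordered categories with restrictions whose identities form a semilattice.

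The embedding into $\PP(T,X)$ is then obtained under weaker hypotheses, from two conditions that do not involve the congruence $\sigma$. In the other direction, we prove that it is undecidable whether an arbitrary finite left Ehresmann monoid embeds into some $\PP(T,X)$.
\end{abstract}

\maketitle

\section{Introduction}

The structure theory of inverse semigroups rests in large part on three theorems. McAlister \cite{M} showed that every inverse semigroup has a proper cover, and that the proper inverse semigroups are the $P$-semigroups. O'Carroll \cite{O} showed that they are also the inverse subsemigroups of semidirect products of semilattices by groups. It is natural to ask how much of this survives for the Ehresmann semigroups of Lawson \cite{La} and their one-sided versions, in which idempotents can no longer be moved through a product.

For left Ehresmann monoids, the substitute for a semidirect product is the monoid $\PP(T,X)$ built from an order-preserving action of a monoid $T$ on a semilattice $X$. It comes from work of Branco, Gomes and Gould \cite{BGG,GG}, and every left Ehresmann monoid has a cover of this form. Recently Gomes, Gould and Wang \cite{GGW} supplied a counterpart of the $P$-theorem. They call a generating set a \emph{pre-basis} if it satisfies three closure conditions (H1)--(H3) and provides unique canonical forms. A \emph{proper basis} must satisfy three further conditions, namely properness, (H4) and (H5), each stated in terms of the least congruence $\sigma$ identifying the projections. Their main result \cite[Theorem 8.1]{GGW} says that a left Ehresmann monoid has a proper basis exactly when it is isomorphic to one of their subsemigroups $\QQ(T,X,Y)$ of $\PP(T,X)$. They ask for a corresponding theory for semigroups, and for actions by morphisms \cite[Questions 8.2 and 8.3]{GGW}. In the latter setting, the free objects have since been described by means of trees by Heath \cite{He}. The closest two-sided result is that of Kudryavtseva and Laan \cite{KL}, who obtain their proper Ehresmann semigroups from labelled graphs with restrictions and corestrictions.

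We show that a pre-basis alone suffices for a structure theorem, and we identify what each of the further conditions contributes. The data we need is an ordered category with restrictions whose identities form a semilattice, which we call an \emph{r-category}. From an r-category $C$ we construct a left Ehresmann semigroup $\PP(C)$. In outline, Theorem~\ref{them:main} reads as follows.

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $S$ be a left Ehresmann semigroup.}
\begin{enumerate}
\item \emph{$S$ has at most one pre-basis. It has one if and only if $S\cong\PP(C)$ for an r-category $C$, and then $C$ is unique up to isomorphism.}
\item \emph{The pre-basis is proper if and only if $C$ comes from a partial action of a monoid on a semilattice.}
\item \emph{$S$ is isomorphic to some $\QQ(T,X,Y)$ if and only if it has a proper pre-basis satisfying \textup{(H5)}, if and only if it has a pre-basis satisfying two conditions \textup{(L1)} and \textup{(L2)} that do not involve $\sigma$.}
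\end{enumerate}
\medskip

In (3), $Y$ need not have an identity and we omit condition (B) of \cite{GGW}. Restoring these requirements recovers the theorem of Gomes, Gould and Wang. One might hope to go on and describe all left Ehresmann subsemigroups of the monoids $\PP(T,X)$, as O'Carroll did for semidirect products. We prove that no effective description exists, even for finite monoids with three projections (Theorem~\ref{them:undec}).

Section~\ref{sec:pre} contains the definitions. We construct $\PP(C)$ in Section~\ref{sec:P}, and prove (1) and (2) in Section~\ref{sec:struct}. Part (3) occupies Section~\ref{sec:emb}. Section~\ref{sec:limits} shows by examples that all the classes involved are distinct, treats actions by morphisms, and proves the undecidability theorem. Section~\ref{sec:main} assembles the main theorem and records two questions that we leave open.

\section{Background and preliminaries}\label{sec:pre}

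Here we fix notation, restate for semigroups the notions we take from \cite{GG,GGW}, and introduce the categories we shall use.

\subsection{Left Ehresmann semigroups}

A semigroup $S$ with a unary operation $+$ is \emph{left Ehresmann} if it satisfies
\[x^+x=x,\qquad (x^+y^+)^+=x^+y^+=y^+x^+,\qquad (xy)^+=(xy^+)^+.\]
The set $E=\{a^+:a\in S\}$ of \emph{projections} is then a semilattice, and $a^+$ is the least left identity of $a$ in $E$. In particular $(ab)^+\leq a^+$. If $a$ has a least right identity in $E$, we denote it by $a^*$. Embeddings and isomorphisms of left Ehresmann semigroups are required to preserve multiplication and $+$. An isomorphism then preserves $*$ as well.

We write $\sigma$ for the least congruence on $S$ containing $E\times E$. We also use the equivalence relation $\approx$ defined by
\[a\approx b\quad\mbox{if and only if}\quad ae=be\mbox{ for some }e\in E.\]
Suppose that every element has a right identity in $E$. Then $\approx$ is contained in $\sigma$, and $S/\sigma$ is a monoid. Moreover, $S$ itself is a monoid if and only if $E$ has a greatest element.

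\subsection{Pre-bases}

The following definition is that of \cite[Section 5]{GGW}, read for semigroups.

\begin{defn}
Let $H$ be a subset of a left Ehresmann semigroup $S$ such that $h^*$ exists for all $h\in H$. A sequence $(h_1,\dots,h_n)$ in $H$, with $n\geq1$, is \emph{canonical} if
\begin{equation}\label{eq:can}
h_{i-1}^*<h_i^+\quad\mbox{and}\quad h_i\notin E\qquad(2\leq i\leq n).
\end{equation}
We call $H$ a \emph{pre-basis} if each element of $S$ is the product of exactly one canonical sequence, its \emph{canonical form}, and
\begin{enumerate}
\item[(H1)] $E\subseteq H$;
\item[(H2)] $he\in H$ and $(he)^*=h^*e$ for all $h\in H$ and $e\in E$;
\item[(H3)] $hk\in H$ and $(hk)^*=k^*$ whenever $h\in H$, $k\in H\setminus E$ and $h^*\geq k^+$.
\end{enumerate}
A pre-basis is \emph{proper} if, for $h,k\in H$, the conditions $h\sg k$ and $h^*=k^*$ force $h=k$. It is a \emph{basis} if
\begin{enumerate}
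\item[(H4)] every $\sigma$-class meets $H$;
\item[(H5)] whenever $h,k,w\in H$, $hk\sg w$ and $k^*=w^*$, some $u\in H$ satisfies $u\sg h$ and $u^*\geq k^+$.
\end{enumerate}
\end{defn}

Replacing $\sigma$ by $\approx$ in properness and in (H5) gives two \emph{local} conditions:
\begin{enumerate}
\item[(L1)] if $h,k\in H$, $h\approx k$ and $h^*=k^*$, then $h=k$;
\item[(L2)] whenever $h,k,w\in H$, $hk\approx w$ and $k^*=w^*$, some $u\in H$ satisfies $u\approx h$ and $u^*\geq k^+$.
\end{enumerate}

\subsection{Actions and partial actions}

A \emph{partial action} of a monoid $T$ on a semilattice $Y$ is a partial map $(t,x)\mapsto t\cdot x$ from $T\times Y$ to $Y$ with three properties. First, $1\cdot x=x$ for all $x$. Second, if $s\cdot(t\cdot x)$ exists then it equals $st\cdot x$. Third, if $x\leq y$ and $t\cdot y$ exists, then $t\cdot x$ exists and $t\cdot x\leq t\cdot y$. An \emph{action} is a partial action that is defined everywhere. Thus all our actions preserve order, but they need not preserve meets.

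Let $T$ act on a semilattice $X$ with identity $1_X$. Letting $X$ act on itself by multiplication, we obtain an action of the semigroup free product $T*X$ on $X$; put $\alpha^+=\alpha\cdot1_X$ for $\alpha\in T*X$. Then $\PP(T,X)$ is the quotient of $T*X$ by the relations $\alpha^+\alpha=\alpha$ and $1_T=1_X$. It is a left Ehresmann monoid under the induced operation $+$ \cite[Theorem 2.2]{GG}.

Let $Y$ be a subsemilattice of $X$ such that
\begin{enumerate}
\item[(A)] if $x,y\in Y$, $x\leq y$ and $t\cdot y\in Y$, then $t\cdot x\in Y$.
\end{enumerate}
Then $T$ acts partially on $Y$ by restriction. We write $\QQ(T,X,Y)$ for the subsemigroup of $\PP(T,X)$ generated by the elements $ty$ with $y\in Y$ and $t\cdot y\in Y$. In \cite{GGW} it is also required that $Y$ have an identity and that
\begin{enumerate}
\item[(B)] for each $t\in T$ there is some $y\in Y$ with $t\cdot y\in Y$.
\end{enumerate}
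We assume neither unless we say so.

\subsection{Categories with restrictions}

We identify a small category $C$ with its set of arrows. An arrow $h$ has a left identity $h^+$ and a right identity $h^*$, and $h\circ k$ is defined when $h^*=k^+$.

\begin{defn}
An \emph{r-category} over a semilattice $E$ is a small category $C$ whose set of identities is $E$, together with a map $(h,e)\mapsto h|e$ from $C\times E$ to $C$ such that
\begin{enumerate}
\item[(R1)] $h|h^*=h$, $\ (h|e)|f=h|ef$ and $e|f=ef$;
\item[(R2)] $(h|e)^*=h^*e$ and $(h|e)^+\leq h^+$;
\item[(R3)] $(h\circ k)|e=\big(h|(k|e)^+\big)\circ(k|e)$ whenever $h^*=k^+$.
\end{enumerate}
\end{defn}

These objects are not new. Up to left-right duality, they are the ordered categories with restrictions of \cite{La,GS} whose identities form a meet semilattice, the order being given by $k\leq h$ if $k=h|k^*$. We use only the axioms.

\begin{ex}
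A partial action of $T$ on $Y$ gives an r-category
\[T\ltimes Y=\{(t,x):t\cdot x\mbox{ exists}\}\]
over $Y$. We identify $(1,x)$ with $x$ and put
\[(t,x)^+=t\cdot x,\qquad (t,x)^*=x,\]
\[(s,t\cdot x)\circ(t,x)=(st,x),\qquad (t,x)|y=(t,xy).\]
\end{ex}

\section{The semigroups $\PP(C)$}\label{sec:P}

In this section we build a left Ehresmann semigroup having a prescribed r-category as a pre-basis, and then recognise $\PP(T,X)$ and $\QQ(T,X,Y)$ as special cases. Fix an r-category $C$ over $E$.

\subsection{Construction}

Let $\PP(C)$ be the semigroup with generating set $C$ and defining relations
\begin{equation}\label{eq:rel}
he=h|e\quad(h\in C,\ e\in E),\qquad hk=h\circ k\quad(h,k\in C,\ h^*=k^+).
\end{equation}
Let $W$ be the set of non-empty sequences in $C$ satisfying \eqref{eq:can}.

\begin{them}\label{them:P}
Each element of $\PP(C)$ is the product of exactly one sequence $(k_1,\dots,k_n)\in W$. With $(k_1\cdots k_n)^+=k_1^+$, the semigroup $\PP(C)$ is left Ehresmann, with semilattice of projections $E$ and pre-basis $C$. Moreover $(k_1\cdots k_n)^*=k_n^*$.
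\end{them}

We use van der Waerden's method \cite{vdW} of letting the generators act on the intended normal forms. The rule for the action is modelled on the reduction of products in \cite[Section 5]{GGW}.

For $w=(k_1,\dots,k_n)\in W$ put $w^+=k_1^+$ and $w^*=k_n^*$. Let $\overline w$ be $(k_2,\dots,k_n)$ if $k_1\in E$, and $w$ otherwise. Thus $\overline w$ has no entry in $E$, and it is empty only if $w$ is a single identity. Commas between sequences denote concatenation. For $h\in C$ with $h^*\leq w^+$ define
\[h\star w=\begin{cases}(h\circ k_1,k_2,\dots,k_n)&\mbox{if }h^*=w^+,\\ (h,\overline w)&\mbox{if }h^*<w^+.\end{cases}\]
Then $h\star w\in W$ and $(h\star w)^+=h^+$. For arbitrary $h\in C$ define a self-map $\lambda_h$ of $W\cup\{\varnothing\}$ by
\[\lambda_h(\varnothing)=(h),\qquad \lambda_h(w)=(h|w^+)\star w.\]
We compose these maps from right to left.

\begin{lem}\label{lem:lambda}
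We have $\lambda_h\lambda_e=\lambda_{h|e}$ for $e\in E$, and $\lambda_h\lambda_k=\lambda_{h\circ k}$ when $h^*=k^+$.
\end{lem}
\begin{proof}
Both equations are immediate at $\varnothing$. Let $w\in W$ and $x=w^+$.

For the first equation put $g=h|ex=(h|e)|x$. We must show that $g\star(ex\star w)=g\star w$. If $ex=x$, then $ex\star w=w$. If $ex<x$, then $ex\star w=(ex,\overline w)$, and both sides equal $(g,\overline w)$, whether $g^*=ex$ or $g^*<ex$.

For the second put $k'=k|x$ and $h'=h|(k')^+$. By (R2) and (R3), $(h')^*=(k')^+$ and $(h\circ k)|x=h'\circ k'$. We must therefore show that $h'\star(k'\star w)=(h'\circ k')\star w$. If $(k')^*=x$, this is associativity in $C$. If $(k')^*<x$, both sides equal $(h'\circ k',\overline w)$.
\end{proof}

Write $[w]$ for the product of $w$ in $\PP(C)$.

\begin{lem}\label{lem:reduce}
For $h\in C$ and $w\in W$ we have $h[w]=[\lambda_h(w)]$.
\end{lem}
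\begin{proof}
Let $k_1$ be the first entry of $w$ and put $g=h|k_1^+$. By \eqref{eq:rel}, $hk_1=hk_1^+k_1=gk_1$. If $g^*=k_1^+$, this is $g\circ k_1$. If $g^*<k_1^+$ and $k_1\in E$, it is $g|k_1=g$. In the remaining case $\lambda_h(w)=(g,w)$ and there is nothing more to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:P}]
By Lemma~\ref{lem:reduce}, every element has the form $[w]$. By Lemma~\ref{lem:lambda}, $\PP(C)$ acts on $W\cup\{\varnothing\}$, and induction on length shows that $[w]$ sends $\varnothing$ to $w$. Hence $w$ is unique. From now on we identify $[w]$ with $w$.

Multiplication on $E$ is the meet, $e^+=e$ for $e\in E$, and $w^+w=w$. For $h\in C$ we have $(hw)^+=(h|w^+)^+=(hw^+)^+$. Induction on the length of $v$ gives $(vw)^+=(vw^+)^+$. So $\PP(C)$ is left Ehresmann.

Let $w=(k_1,\dots,k_n)$. Certainly $wk_n^*=w$. Suppose that $we=w$, where $e\in E$. Now $we$ is obtained by applying $\lambda_{k_{n-1}},\dots,\lambda_{k_1}$ in turn to $(k_n|e)$. Each of these maps either preserves length or puts a new entry in front of the existing ones. As $we$ has length $n$, the latter happens every time, so $k_n|e=k_n$ and $k_n^*\leq e$. Thus $k_n^*$ is the least right identity of $w$ in $E$.

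Finally, (H1) is clear, (H2) follows from (R2), and (H3) holds because $hk=(h|k^+)\circ k$ when $h^*\geq k^+$.
\end{proof}

\begin{lem}\label{lem:strict}
Let $v,w\in\PP(C)$.
\begin{enumerate}
\item[(i)] If $v^*<w^+$, then $vw=(v,\overline w)$.
\item[(ii)] If $w^2=w=ww^+$, then $w\in C$ and $w^*=w^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $h$ is the last entry of $v$, then $hw=(h,\overline w)$; and $(v,\overline w)$ is canonical.

(ii) We have $w^*\leq w^+$. If the inequality were strict, then $w\notin E$, and $w^2=(w,\overline w)$ would be longer than $w$. So $w^*=w^+$. Suppose that $w=(k_1,\dots,k_n)$ with $n\geq2$. Then
\[w^2=(k_1,\dots,k_{n-1})(k_n\circ k_1,k_2,\dots,k_n).\]
By (i), this has length $2n-2$ if $k_n\circ k_1\in E$, and $2n-1$ otherwise. Hence $n=2$ and $k_2\circ k_1\in E$. But then $k_2^+=k_1^*$, contrary to \eqref{eq:can}.
\end{proof}

\subsection{The semigroups $\PP(T,X)$ and $\QQ(T,X,Y)$}

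\begin{prop}\label{prop:PQ}
The assignment $(t,x)\mapsto tx$ induces isomorphisms
\[\PP(T\ltimes X)\cong\PP(T,X)\quad\mbox{and}\quad\PP(T\ltimes Y)\cong\QQ(T,X,Y).\]
\end{prop}
\begin{proof}
In $\PP(T,X)$ we have $(tx)y=t(xy)$ and $s(t\cdot x)tx=s(tx)^+tx=stx$. So the assignment respects \eqref{eq:rel} and extends to a semigroup morphism.

In the other direction, $t\mapsto(t,1_X)$ and $x\mapsto x$ are semigroup morphisms from $T$ and $X$ to $\PP(T\ltimes X)$. They induce a morphism $\psi$ on $T*X$. Induction on length gives $(\psi(\alpha)x)^+=\alpha\cdot x$, so that $\psi(\alpha)^+=\alpha^+$. Hence $\psi$ factors through $\PP(T,X)$ and preserves $+$. The two morphisms are mutually inverse on generators.

Canonical sequences in $T\ltimes Y$ remain canonical in $T\ltimes X$. The natural morphism $\PP(T\ltimes Y)\to\PP(T\ltimes X)$ is therefore an embedding, and its image corresponds to $\QQ(T,X,Y)$.
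\end{proof}

We treat these isomorphisms as identifications. For any partial action, $(t,x)\mapsto t$ respects \eqref{eq:rel}, and so extends to a morphism
\[c_T:\PP(T\ltimes Y)\to T\]
whose kernel contains $\sigma$. In $\PP(T,X)$ we have
\begin{equation}\label{eq:lax}
(ax)^+\leq c_T(a)\cdot x\qquad(a\in\PP(T,X),\ x\in X).
\end{equation}
Indeed, for $a=(t,y)$ this says that $t\cdot yx\leq t\cdot x$, and the general case follows by induction from $(abx)^+=(a(bx)^+)^+$.

\section{A structure theorem}\label{sec:struct}

We now show that the construction of Section~\ref{sec:P} accounts for all pre-bases, and that the category can be read off from the semigroup.

\begin{them}\label{them:struct}
Let $H$ be a pre-basis of a left Ehresmann semigroup $S$. Then $H$ is an r-category over $E$, where $h\circ k=hk$ for $h^*=k^+$ and $h|e=he$. The inclusion of $H$ in $S$ extends to an isomorphism $\PP(H)\to S$.
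\end{them}
\begin{proof}
Let $h,k\in H$ with $h^*=k^+$. Then $hk\in H$ and $(hk)^*=k^*$: this is (H3) if $k\notin E$, while if $k\in E$ then $k=h^*$ and $hk=h$. Also $(hk)^+=(hh^*)^+=h^+$. So $H$ is a category with set of identities $E$. Axiom (R1) is clear, (R2) follows from (H2), and (R3) is the equation $hke=h(ke)^+ke$.

The relations \eqref{eq:rel} hold in $S$, so we obtain a semigroup morphism $\PP(H)\to S$. It is bijective, since the elements on both sides correspond to the canonical sequences in $H$. It fixes $E$, so it preserves least left identities in $E$, that is, it preserves $+$.
\end{proof}

\begin{defn}
An element of a left Ehresmann semigroup $S$ is an \emph{atom} if it cannot be written as $aeb$ with $a\in S$, $e\in E$, $b\in S\setminus E$ and $e<b^+$.
\end{defn}

\begin{them}\label{them:unique}
If a left Ehresmann semigroup has a pre-basis, then that pre-basis is the set of atoms. Consequently, every isomorphism $\PP(C)\to\PP(C')$ restricts to an isomorphism of r-categories $C\to C'$.
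\end{them}
\begin{proof}
By Theorem~\ref{them:struct} we may work in $\PP(C)$. If $w=aeb$ as in the definition, then $(ae)^*\leq e<b^+$. By Lemma~\ref{lem:strict}, $w=(ae,\overline b)$, which has length at least two. So every element of $C$ is an atom. On the other hand, if $w=(k_1,\dots,k_n)$ with $n\geq2$, then $w=(k_1\cdots k_{n-1})k_{n-1}^*k_n$ is not an atom.

An isomorphism preserves atoms, products, $+$ and $*$, and these determine the r-category.
\end{proof}

\begin{them}\label{them:proper}
A pre-basis $H$ of $S$ is proper if and only if the r-category $H$ is isomorphic to $T\ltimes Y$ for some partial action. In that case $\sigma$ and $\approx$ agree on $H$.
\end{them}
\begin{proof}
Let $H$ be proper and put $T=S/\sigma$. For $t\in T$ and $x\in E$, at most one $h\in H$ lies in the class $t$ and has $h^*=x$. When there is one, put $t\cdot x=h^+$. The three properties of a partial action follow, respectively, from $E\subseteq H$, from closure of $H$ under $\circ$, and from (R2) together with $he\sg h$. The map $h\mapsto(h\sigma,h^*)$ is then an isomorphism $H\to T\ltimes E$.

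Conversely, let $S=\PP(T\ltimes Y)$. If $(s,x)\sg(t,y)$, then applying $c_T$ gives $s=t$. So the pre-basis is proper. Moreover $(t,x)\approx(t,y)$, as we see on multiplying both by $xy$.
\end{proof}

\section{An embedding theorem}\label{sec:emb}

This section identifies the semigroups $\QQ(T,X,Y)$ among those with a pre-basis.

\begin{them}\label{them:emb}
For a left Ehresmann semigroup $S$ with pre-basis $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ satisfies \textup{(L1)} and \textup{(L2)};
\item[(ii)] $H$ is proper and satisfies \textup{(H5)};
\item[(iii)] $S$ is isomorphic to some $\QQ(T,X,Y)$.
\end{enumerate}
If these conditions hold and $H$ is finite, then $T$ and $X$ may be taken to be finite.
\end{them}

The substance lies in passing from (i) to (iii). Since (i) says nothing about $\sigma$, we cannot begin with $T=S/\sigma$ as in \cite{GGW}. Instead we make $H/{\approx}$ into a partial monoid, and take for $T$ the monoid generated by its right translations. The latter device is familiar from the theory of constellations \cite{GH}.

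\subsection{A partial monoid}

In this subsection and the next, assume (L1) and (L2), and put $D=H/{\approx}$. For $q\in D$ let $\dom q=\{h^*:h\in q\}$. By (L1), for each $x\in\dom q$ there is a unique $q_x\in q$ with $(q_x)^*=x$. Put $q\cdot x=(q_x)^+$. Since $he\approx h$, the set $\dom q$ is an order ideal of $E$, and for $y\leq x$ we have $q_y=q_xy$ and $q\cdot y\leq q\cdot x$. The projections all lie in one class $\iota$, and $\iota_x=x$ for every $x\in E$.

Call $x$ a \emph{witness} for $(p,q)$ if $x\in\dom q$ and $q\cdot x\in\dom p$. The witnesses for a pair form an order ideal. If there is a witness $x$, we say that $pq$ is \emph{defined}, and let $pq$ be the class of $p_{q\cdot x}\,q_x$. This element lies in $H$ by Theorem~\ref{them:struct}.

\begin{lem}\label{lem:D}
Let $p,q,r\in D$.
\begin{enumerate}
\item[(i)] The class $pq$ does not depend on the witness $x$. Moreover $(pq)_x=p_{q\cdot x}\,q_x$ and $pq\cdot x=p\cdot(q\cdot x)$.
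\item[(ii)] If $pq$ is defined and $x\in\dom q\cap\dom pq$, then $x$ is a witness for $(p,q)$.
\item[(iii)] Suppose that $qr$ is defined. Then $(pq)r$ is defined if and only if $p(qr)$ is, and in that case they are equal.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $y\leq x$, then
\[p_{q\cdot x}\,q_x\,y=p_{q\cdot x}\,(q\cdot y)\,q_y=p_{q\cdot y}\,q_y.\]
So $x$ and $y$ give the same class. Any two witnesses have a common lower bound, which proves independence. The two formulae hold because $p_{q\cdot x}$ and $q_x$ are composable in the category $H$.

(ii) Choose a witness $y\leq x$, and put $h=p_{q\cdot y}$, $k=q_x$ and $w=(pq)_x$. Then $k^*=w^*$ and $hky=p_{q\cdot y}\,q_y=(pq)_y=wy$. By (L2), some $u\in p$ has $u^*\geq k^+=q\cdot x$. Hence $q\cdot x\in\dom p$.

(iii) Call $x$ \emph{good} if $p\cdot(q\cdot(r\cdot x))$ exists. If there is a good $x$, then by (i) both products are defined, and both equal the class of $p_{q\cdot(r\cdot x)}\,q_{r\cdot x}\,r_x$. It remains to find a good $x$ when one of the products is defined.

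If $p(qr)$ is defined, a common witness for $(q,r)$ and $(p,qr)$ is good by (i). If $(pq)r$ is defined, let $x$ be a common witness for $(q,r)$ and $(pq,r)$. Then $r\cdot x\in\dom q\cap\dom pq$, so $x$ is good by (ii).
\end{proof}

For $q\in D$ let $\rho_q$ be the partial map $p\mapsto pq$ of $D$. We write these maps on the right, and let $T$ be the semigroup that they generate.

\begin{lem}\label{lem:T}
The semigroup $T$ is a monoid with identity $\rho_\iota$. The map $q\mapsto\rho_q$ is injective, and $\rho_q\rho_r=\rho_{qr}$ whenever $qr$ is defined. If $t\in T$ and $\iota t$ is defined, then $t=\rho_{\iota t}$.
\end{lem}
\begin{proof}
We have $q\iota=q=\iota q$ for all $q$. Together with Lemma~\ref{lem:D}(iii), this gives all but the last statement. For that, use induction on the number of generators in a product. If $t=t'\rho_r$ and $\iota t$ is defined, then so are $q=\iota t'$ and $qr$. Hence $t=\rho_q\rho_r=\rho_{qr}$.
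\end{proof}

\subsection{A global action}

We next represent $E$ by functions on $D$. Globalisations by function spaces appear in \cite{KL2}, and the subsequent passage to order ideals follows \cite{O,GGW}.

Adjoin a new greatest element $\infty$ to $E$, and let $\Phi$ be the set of functions $D\to E\cup\{\infty\}$, ordered pointwise. Then $T$ acts on the left of $\Phi$ by order-preserving maps, where $(t\phi)(p)=\phi(pt)$ if $pt$ is defined, and $(t\phi)(p)=\infty$ otherwise. For $x\in E$ define $\phi_x\in\Phi$ by
\[\phi_x(p)=\begin{cases}p\cdot x&\mbox{if }x\in\dom p,\\ \infty&\mbox{otherwise.}\end{cases}\]

\begin{lem}\label{lem:phi}
Let $x,y\in E$, $q\in D$ and $t\in T$.
\begin{enumerate}
\item[(i)] $\phi_x\leq\phi_y$ if and only if $x\leq y$.
\item[(ii)] If $x\in\dom q$, then $\rho_q\phi_x=\phi_{q\cdot x}$.
\item[(iii)] If $t\phi_x\leq\phi_y$, then $t=\rho_r$ for some $r\in D$ with $x\in\dom r$.
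\end{enumerate}
\end{lem}
\begin{proof}
(i) For the direct implication, evaluate at $\iota$. The converse holds because each $p$ acts on the order ideal $\dom p$ in an order-preserving way.

(ii) The left side differs from $\infty$ at $p$ exactly when $pq$ is defined and $x\in\dom pq$. The right side differs from $\infty$ at $p$ exactly when $x$ is a witness for $(p,q)$. By Lemma~\ref{lem:D}(i) and (ii), these conditions are equivalent, and the values then agree.

(iii) Evaluating at $\iota$ shows that $r=\iota t$ is defined and that $x\in\dom r$. Now apply Lemma~\ref{lem:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:emb}]
(i) implies (iii). Let $Z=\{t\phi_x:t\in T,\ x\in E\}$. By Lemma~\ref{lem:phi}, the functions $\phi_x$ form an order ideal of $Z$ isomorphic to $E$. Let $X$ be the semilattice of all order ideals of $Z$ under intersection; it has identity $Z$. For $I\in X$ let $t\cdot I$ be the order ideal generated by $tI$. This is an action of $T$ on $X$.

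Let $\kappa(x)$ be the order ideal of $Z$ generated by $\phi_x$. Then $\kappa(x)=\{\phi_y:y\leq x\}$, so $\kappa:E\to X$ is a semilattice embedding. Let $Y$ be its image. The ideal $t\cdot\kappa(x)$ is generated by $t\phi_x$. By Lemma~\ref{lem:phi}, it lies in $Y$ if and only if $t=\rho_q$ with $x\in\dom q$, and it is then $\kappa(q\cdot x)$. Since $\dom q$ is an order ideal, (A) holds.

Together with Lemmas~\ref{lem:D}(i) and~\ref{lem:T}, this shows that $q_x\mapsto(\rho_q,\kappa(x))$ is an isomorphism of r-categories $H\to T\ltimes Y$. By Theorem~\ref{them:struct} and Proposition~\ref{prop:PQ}, $S\cong\QQ(T,X,Y)$. If $H$ is finite, then so are $D$, $T$, $\Phi$ and $X$.

(iii) implies (ii). By Proposition~\ref{prop:PQ} and Theorem~\ref{them:unique} we may take $H=T\ltimes Y$, which is proper by Theorem~\ref{them:proper}. Let $h=(s,x)$, $k=(t,y)$ and $w=(r,y)$, with $hk\sg w$. Applying $c_T$ gives $st=r$, so $s\cdot(t\cdot y)=r\cdot y\in Y$. Then $u=(s,t\cdot y)$ lies in $H$, and $u\approx h$ and $u^*=k^+$. So (H5) holds.

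(ii) implies (i). The relation $\approx$ is contained in $\sigma$, and the two agree on $H$ by Theorem~\ref{them:proper}.
\end{proof}

The role of (H4) is only to allow (B).

\begin{cor}\label{cor:B}
Let $S$ satisfy the conditions of Theorem~\ref{them:emb}. Then \textup{(H4)} holds if and only if $(T,X,Y)$ can be chosen to satisfy \textup{(B)}. For every such choice, $c_T$ induces an isomorphism $S/\sigma\to T$.
\end{cor}
\begin{proof}
For the triple constructed above, $c_T$ is onto. If (H4) holds, each $t\in T$ is therefore $c_T(h)$ for an atom $h$, and this is (B).

Conversely, assume (B), and let $h=(s,x)$ and $k=(t,y)$ be atoms. Choose $z\in Y$ with $st\cdot z\in Y$. By (A), $h'=(s,t\cdot yz)$ and $k'=(t,yz)$ are atoms, and $hk$ is $\sigma$-related to the atom $h'\circ k'$. Now (H4) follows by induction. Atoms with the same image under $c_T$ are $\sigma$-related, so $\ker c_T=\sigma$; and $c_T$ is onto by (B).
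\end{proof}

\begin{cor}
Suppose that both $(T,X,Y)$ and $(T',X',Y')$ satisfy \textup{(A)} and \textup{(B)}. Then $\QQ(T,X,Y)\cong\QQ(T',X',Y')$ if and only if there are isomorphisms $T\to T'$ and $Y\to Y'$ carrying one partial action to the other.
\end{cor}
\begin{proof}
The semigroup determines $T$ by Corollary~\ref{cor:B}, and $Y$ as its semilattice of projections. It determines the partial action by Theorem~\ref{them:unique}, since $t\cdot y=h^+$ for the atom $h$, if any, with $c_T(h)=t$ and $h^*=y$. The converse follows from Proposition~\ref{prop:PQ}.
\end{proof}

\section{The limits of embedding}\label{sec:limits}

We first examine the hypotheses of Theorem~\ref{them:emb}, and then consider arbitrary left Ehresmann subsemigroups of the monoids $\PP(T,X)$.

\subsection{Examples}

The next three examples are monoids. In each, exactly one of properness, (H4) and (H5) fails. By Theorem~\ref{them:unique} no other choice of pre-basis is available, so none of them is covered by \cite[Theorem 8.1]{GGW}.

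\begin{ex}\label{ex:notproper}
Let $U$ be a non-trivial monoid, and let $C=U\cup\{0\}$ be the r-category over $\{0<1\}$ in which $U$ is the monoid of arrows at $1$ and $u|0=0$ for all $u\in U$. On $\PP(C)$ the congruence $\sigma$ is universal. Hence (H4) and (H5) hold, but $C$ is not proper.
\end{ex}

\begin{ex}\label{ex:notH4}
Let $T=\{0,1,2,\dots\}$ under addition act by translation on the chain $X=T\cup\{\infty\}$, and let $Y=\{0,1\}$. Condition (A) holds, so $\QQ(T,X,Y)$ has a proper pre-basis satisfying (H5). Its only atom outside $Y$ is $h=(1,0)$. Since $c_T(h^2)=2$, condition (H4) fails.
\end{ex}

\begin{ex}\label{ex:notH5}
Let the group $T=\{1_T,t\}$ act partially on the chain $Y=\{0<m<1\}$ by $t\cdot0=0$ and $t\cdot m=1$, with $t\cdot1$ undefined. Then $S=\PP(T\ltimes Y)$ has a proper pre-basis. It satisfies (H4), because $a0$ is an atom for every $a\in S$.

We claim that $S$ does not embed in any $\PP(T',X)$, so that (H5) fails. Suppose it did, and put $h=(t,m)$ and $\tau=c_{T'}(h)$. From $(h0)^2=0$ we get $\tau^2=1_{T'}$. By \eqref{eq:lax}, $1=(hm)^+\leq\tau\cdot m$. Hence
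\[1\leq\tau\cdot m\leq\tau\cdot1\leq\tau\cdot(\tau\cdot m)=m,\]
a contradiction.
\end{ex}

\subsection{Actions by morphisms}

Following \cite{He}, call $S$ \emph{left $h$-Ehresmann} if each map $e\mapsto(ae)^+$ is an endomorphism of $E$. It suffices to check this on generators. Thus $\PP(C)$ is left $h$-Ehresmann if and only if
\[(k|ef)^+=(k|e)^+(k|f)^+\qquad(k\in C,\ e,f\in E).\]
With this extra axiom, the theorems of Section~\ref{sec:struct} describe the left $h$-Ehresmann semigroups with a pre-basis, and those with a proper one. This provides a structure theory of the kind sought in \cite[Question 8.3]{GGW}. However, the obvious analogue of their embedding theorem is false.

\begin{prop}\label{prop:hedged}
There is a left $h$-Ehresmann monoid with a proper basis that does not embed in any $\PP(T',X)$ in which $T'$ acts by morphisms.
\end{prop}
\begin{proof}
Let $Y=\{0,e,f,1\}$ with $e,f$ incomparable and $ef=0$. Let $T=\{1_T,t\}$, with $t^2=t$, act partially by $t\cdot0=0$ and $t\cdot e=t\cdot f=e$, with $t\cdot1$ undefined. Put $S=\PP(T\ltimes Y)$. The pre-basis is proper, and (H4) holds as in Example~\ref{ex:notH5}. Condition (H5) holds because $s\cdot(r\cdot y)$ exists whenever $r\cdot y$ and $sr\cdot y$ do. For an atom $(t,x)$, the elements below $x$ form a chain, so $y\mapsto t\cdot xy$ preserves meets. Hence $S$ is left $h$-Ehresmann.

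Suppose that $S$ embeds in $\PP(T',X)$, where $T'$ acts by morphisms. By Lemma~\ref{lem:strict}(ii), the image of $(t,0)$ is an atom $(\tau,0)$ with $\tau\cdot0=0$. Since $(t,e)0=(t,f)0=(t,0)$, the map $c_{T'}$ sends both $(t,e)$ and $(t,f)$ to $\tau$. By \eqref{eq:lax},
\[e\leq(\tau\cdot e)(\tau\cdot f)=\tau\cdot0=0,\]
a contradiction.
\end{proof}

\subsection{Undecidability}

Given a finite left Ehresmann semigroup, one can list its atoms and test the conditions of Theorem~\ref{them:emb}. It is therefore decidable whether it is isomorphic to some $\QQ(T,X,Y)$. For embeddings the position is different.

\begin{them}\label{them:undec}
There is no algorithm that decides whether a finite left Ehresmann monoid with three projections embeds in some $\PP(T,X)$. The same is true of embeddings in left Ehresmann semigroups with a pre-basis.
\end{them}

The strategy of encoding a partial multiplication table in a finite semigroup is well established; see \cite{Ev,HKMST,GK}. What we need is an encoding adapted to canonical forms.

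Let $U$ be a monoid with identity $\varepsilon$, and let $T$ be $U$ with a new zero $z$ adjoined. Let $T$ act on the chain $X=\{0<m<1\}$, with $U$ acting trivially and
\[z\cdot1=1,\qquad z\cdot m=z\cdot0=0.\]
Write $P(U)=\PP(T,X)$, and put $z_x=(z,x)$ for $x\in X$ and $\hat u=(u,m)$ for $u\in U$. Then $\hat\varepsilon=m$, and for all $s\in P(U)$ and $u,v\in U$,
\begin{equation}\label{eq:calc}
\begin{gathered}
s0=(c_T(s),0),\qquad sz_0=z_0,\qquad sz_m=z_m,\\
z_1^2=z_1,\qquad z_1m=z_m=z_m\hat u,\qquad \hat u\hat v=\widehat{uv}.
\end{gathered}
\end{equation}

Let $F$ be the free monoid on a finite set $A$, and let $A_i$ be the set of words of length at most $i$. Let $S_A$ consist of the following elements of $P(F)$, where $a\in A_1$ and $u\in A_2$:
\[1,\quad m,\quad 0,\quad z_1,\quad z_m,\quad z_mz_1,\quad z_0\hat a,\quad \hat az_1,\quad 0\hat az_1,\quad z_0\hat uz_1.\]
These expressions are canonical forms, once any $\hat\varepsilon$ that is not in first position is deleted. Call an equivalence relation $\theta$ on $A_2$ \emph{admissible} if it relates no two distinct words of $A_1$.

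\begin{lem}
The set $S_A$ is a left Ehresmann submonoid of $P(F)$. If $\theta$ is admissible, then identifying $z_0\hat uz_1$ with $z_0\hat vz_1$ whenever $u\mathrel\theta v$ gives a congruence on $S_A$ that respects $+$.
\end{lem}
\begin{proof}
Let $s,w\in S_A$. We check that $sw\in S_A$, using \eqref{eq:calc}. If $w$ begins with $z_0$ or $z_m$, then $sw=w$. If $w$ begins with $0$, use the fact that $s0\in\{0,z_0\}$. If $w=z_1$, then either $s$ ends in $z_1$ and $sw=s$, or $s$ is one of $1,m,0,z_m,z_0\hat a$ and $sw$ is visibly in the list. The case $w=1$ is trivial. Finally, let $w$ be $m$ or $\hat bz_1$, with $b\in A_1$. Then $w=mw$, and $sm$ is one of $m,0,z_m,z_0\hat a$. Multiplying these by $\hat bz_1$ gives $\hat bz_1$, $0\hat bz_1$, $z_mz_1$ and $z_0\widehat{ab}z_1$. So $S_A$ is a submonoid, and it contains all three projections.

The element $z_0\hat uz_1$ is fixed by every left multiplication, and by right multiplication by $1$ or $z_1$. Every other $w\in S_A$ satisfies $w=mw$, so that $z_0\hat uz_1w=z_mw$ is independent of $u$. Also $(z_0\hat uz_1)^+=0$ for all $u$.
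\end{proof}

Let $S_\theta$ be the quotient. It is a finite left Ehresmann monoid with three projections, and it can be computed from $\theta$. Say that an admissible $\theta$ is \emph{realisable} if there is a monoid morphism $\pi:F\to U$ whose kernel restricts to $\theta$ on $A_2$.

\begin{lem}\label{lem:real}
If $\theta$ is realisable, then $S_\theta$ embeds in some $\PP(T,X)$. If $S_\theta$ embeds in some $\PP(C)$, then $\theta$ is realisable.
\end{lem}
\begin{proof}
Let $\pi:F\to U$ realise $\theta$, and put $\pi(z)=z$. Then $(t,x)\mapsto(\pi(t),x)$ induces a morphism $P(F)\to P(U)$ preserving $+$. As $\pi$ is injective on $A_1$, a comparison of canonical forms shows that its kernel on $S_A$ is the congruence defining $S_\theta$. So $S_\theta$ embeds in $P(U)$.

Now suppose that $S_\theta\subseteq\PP(C)$. For the rest of the proof, $*$ and canonical forms refer to $\PP(C)$. We keep the names $0,m,1,z_0,z_1$ for the corresponding elements of $S_\theta$. For $a\in A_1$, let $x_a$ and $y_a$ be the classes of $z_0\hat a$ and $\hat az_1$. Then
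\[x_az_1=z_0y_a,\qquad x_am=x_a,\qquad y_a^+=m,\qquad x_\varepsilon=z_0,\]
and $x_ay_b$ is the class of $z_0\widehat{ab}z_1$. By Lemma~\ref{lem:strict}(ii), $z_0$ and $z_1$ belong to $C$, with $z_0^*=0$ and $z_1^+=1$. Neither is a projection.

Let
\[N=\{v\in\PP(C):v^+=m,\ vm=v\}.\]
This is a monoid with identity $m$, since $(vv')^+=(vm)^+=m$ for $v,v'\in N$. For $v\in N$, two applications of Lemma~\ref{lem:strict}(i) give $z_0vz_1=(z_0,\overline v,z_1)$. We can recover $v$ from $\overline v$: it is $m$ if $\overline v$ is empty, and $m\overline v$ otherwise. Thus $v\mapsto z_0vz_1$ is injective on $N$.

Let $a\in A_1$. Since $x_a^*\leq m<z_1^+$ and $z_0^*<y_a^+$, Lemma~\ref{lem:strict}(i) turns $x_az_1=z_0y_a$ into an equality of sequences
\[(x_a,z_1)=(z_0,\overline{y_a}).\]
So the last entry of $y_a$ is $z_1$. As $y_a^+\neq z_1^+$, we have $y_a=(n_a,z_1)$ for a non-empty canonical sequence $n_a$ with $n_a^+=m$. It follows that $x_a=(z_0,\overline{n_a})=z_0n_a$. If $\overline{n_a}$ is empty, then $n_a=m$; this happens for $a=\varepsilon$. Otherwise $n_a^*=x_a^*\leq m$. In both cases $n_a\in N$.

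Define $\pi:F\to N$ by $\pi(a)=n_a$ for $a\in A$. For $a,b\in A_1$ we have $z_0\pi(ab)z_1=x_ay_b$. By the injectivity established above, $\pi$ realises $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:undec}]
By Lemma~\ref{lem:real}, Theorem~\ref{them:struct} and Proposition~\ref{prop:PQ}, an algorithm for either problem would decide realisability.

Let $M$ be a finitely presented monoid with unsolvable word problem \cite{Po}, and take two words in its generators. Introduce new letters for the prefixes of these words and of both sides of the defining relations. This yields a finite presentation $\langle B\mid R\rangle$ of $M$ in which each side of each relation has length at most two, and in which the given words are represented by letters $b_1,b_2$.

We claim that $b_1\neq b_2$ in $M$ if and only if there exist a subset $A\subseteq B$, a map $\mu:B\to A_1$ with $\mu(b_1)\neq\mu(b_2)$, and a realisable $\theta$ on $A_2$ such that $\mu(u)\mathrel\theta\mu(v)$ for all $(u,v)\in R$. Here $\mu$ is extended multiplicatively to words.

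If such data exist and $\pi$ realises $\theta$, then $\pi\mu$ factors through $M$ and separates $b_1$ from $b_2$. Conversely, let $b_1\neq b_2$ in $M$. Choose $A$ to contain one letter for each non-identity element of $M$ represented by a letter of $B$. Let $\mu$ send each letter to its representative in $A_1$, and let $\theta$ be equality in $M$. This proves the claim.

There are only finitely many triples $(A,\mu,\theta)$. Deciding realisability would therefore solve the word problem of $M$.
\end{proof}

The embedding constructed in Lemma~\ref{lem:real} preserves the identity and $*$. Theorem~\ref{them:undec} thus holds equally for embeddings of biunary monoids. It also shows that no first-order sentence picks out the embeddable monoids, even among the finite ones.

\section{Main theorem and further directions}\label{sec:main}

We can now state our positive results in one place.

\begin{them}\label{them:main}
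Let $S$ be a left Ehresmann semigroup and let $H$ be its set of atoms. No subset other than $H$ can be a pre-basis of $S$. Moreover:
\begin{enumerate}
\item $H$ is a pre-basis if and only if $S\cong\PP(C)$ for an r-category $C$, and then $C\cong H$;
\item $H$ is a proper pre-basis if and only if $S\cong\PP(T\ltimes Y)$ for a partial action of a monoid $T$ on a semilattice $Y$;
\item $H$ is a proper pre-basis satisfying \textup{(H5)} if and only if it is a pre-basis satisfying \textup{(L1)} and \textup{(L2)}, if and only if $S\cong\QQ(T,X,Y)$ for a triple satisfying \textup{(A)};
\item $H$ is a proper basis if and only if $S\cong\QQ(T,X,Y)$ for a triple satisfying \textup{(A)} and \textup{(B)}.
\end{enumerate}
Each of these four classes strictly contains the next, even among monoids.
\end{them}
\begin{proof}
Uniqueness and (1) are Theorems~\ref{them:P}, \ref{them:struct} and~\ref{them:unique}. Parts (2), (3) and (4) then follow from Theorem~\ref{them:proper}, Theorem~\ref{them:emb} and Corollary~\ref{cor:B}, respectively. Strictness is shown by Examples~\ref{ex:notproper}, \ref{ex:notH5} and~\ref{ex:notH4}, in that order.
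\end{proof}

In (4), $S$ is a monoid exactly when $Y$ has an identity. That case is the main theorem of \cite{GGW}, and the general case gives the version for semigroups requested in \cite[Question 8.2]{GGW}.

\begin{rem}
A semigroup with a pre-basis satisfies $S=SE$, which fails in free left Ehresmann semigroups. Such semigroups are handled by applying Theorem~\ref{them:main} to the monoid $S^1$ obtained by adjoining a new identity as a projection. We find that $S^1$ has a pre-basis if and only if $S\cong\PP(C)\setminus\{1\}$, where $C$ has a greatest identity $1$ and $h^+\neq1$ for all $h\neq1$. Necessity is clear. Conversely, the condition ensures that $w^+=1$ only for $w=1$. Since $(vw)^+\leq v^+$, the remaining elements form a left Ehresmann subsemigroup.
\end{rem}

Theorem~\ref{them:emb} and Example~\ref{ex:notH5} do not determine exactly which semigroups with a pre-basis can be embedded, and Theorem~\ref{them:undec} does not rule out an answer for this class.

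\begin{question}
For which r-categories $C$ does $\PP(C)$ embed in some $\PP(T,X)$? Is this decidable for finite $C$?
\end{question}

By Proposition~\ref{prop:hedged}, the left $h$-Ehresmann identity is not enough to settle the next question.

\begin{question}
Which semigroups are isomorphic to some $\QQ(T,X,Y)$ in which $T$ acts on $X$ by morphisms?
\end{question}

\end{document}
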